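# A short proof of the consistency of the partially observed quasi-information matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang (2005) proved that his partially observed quasi-information matrix (POQUIM), and the sandwich estimator built from it, are consistent in non-Gaussian mixed linear models. We give a short proof that needs only fourth moments and cites none of his lemmas. It rests on reading POQUIM as the Gaussian information plus a projected empirical fourth cumulant. The proof also weakens the hypothesis on the fixed effects, and it closes a gap that arises when their number grows.

## 1. Previous work and what is new

The result is Theorem 2 of Jiang [3]. The only proof I know is the original one, in Sections 2.1, 8.2 and 8.3 of [3]. Our proof changes it as follows.

| In [3] | Here |
|---|---|
| Case analysis of fourth moments and a class-by-class decomposition (Lemma 1, Theorem 1) | Class averaging is an orthogonal projection that fixes the fourth cumulant (Step 1) |
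| Truncation and recentring of every random effect, then expansion of the quartic products | The products are clipped directly, and Jensen's inequality bounds the error (Step 2) |
| Separate analyses of the "observed" and "estimated" parts | One estimate covers both (Step 4) |
| Four auxiliary matrix results, with subsequence arguments (Lemmas 3–4, Corollaries 1–2) | One variance identity and a rescaling (Step 5) |

The original proof has two further inputs.

- **Consistency of the REML estimator $\hat\theta$.** This is quoted in [3] from [2], and we quote it too. An optional appendix proves it from scratch for explicit sieves.
- **Consistency of $\hat\beta$.** This is asserted in Remark 1 of [3], but it can fail under the stated hypotheses (Section 4). Step 3 proves a bound on fitted values that replaces it in every dimension, under a weaker hypothesis.

From [3] I keep the roles of hypotheses (iv) and (v), the comparison of the two information matrices, and the observation that only consistency of $\hat\theta$ matters. Multilinearity of cumulants [4], truncation and the Neumann series are classical. The fact that averaging preserves uniform integrability is used similarly for clustered data in [5, Lemma 1].

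## 2. The theorem

### The model

Let
$$y=X\beta+u,\qquad u=\sum_{t=0}^s Z_t\alpha_t,\qquad Z_0=I_N,$$
where $X$ is $N\times p$ of rank $p$, with rows $x_i'$. All coordinates of $\alpha_0,\dots,\alpha_s$ are independent and centred. Those of $\alpha_t$ have a common law with variance $\sigma_t^2$. These laws and $s$ are fixed, while the designs, $p$ and $\beta$ may depend on $N$.

The parameter is $\theta=(\theta_0,\dots,\theta_s)=(\lambda,\gamma_1,\dots,\gamma_s)$, where $\sigma_0^2=\lambda$ and $\sigma_t^2=\lambda\gamma_t$. Put
$$V=\sum_t\sigma_t^2Z_tZ_t',\quad H=(X'V^{-1}X)^{-1}X'V^{-1},\quad P=V^{-1}(I-XH),\quad B_j=\tfrac12P\frac{\partial V}{\partial\theta_j}P .$$
The score of the Gaussian restricted log-likelihood $l_R$ has coordinates $u'B_ju-E(u'B_ju)$. Define
$$\mathcal I_{jk}=\operatorname{cov}(u'B_ju,\,u'B_ku),\qquad \mathcal G_{jk}=2\operatorname{tr}(B_jVB_kV),\qquad \Sigma=\mathcal G^{-1}\mathcal I\,\mathcal G^{-1}.$$
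The expected Hessian of $l_R$ depends only on the first two moments of $u$, so it equals its Gaussian value $-\mathcal G$. Thus $\mathcal I$, $-\mathcal G$ and $\Sigma$ are the matrices $\mathcal I_1$, $\mathcal I_2$ and $\Sigma_R$ of [3].

### The estimator

Arrays are indexed by quadruples $Q=(i_1,i_2,i_3,i_4)\in\{1,\dots,N\}^4$, with inner product $\langle a,b\rangle=\sum_Qa_Qb_Q$. Define $v(Q)\in\mathbb R^{s+1}$ by
$$v_t(Q)=\sum_l (Z_t)_{i_1l}(Z_t)_{i_2l}(Z_t)_{i_3l}(Z_t)_{i_4l}.$$
A *class* is the set of all quadruples with a given nonzero value of $v$. Let $\Pi$ replace an array by its average on each class, and by zero outside the classes. Set
$$c_{jk}=\Pi(B_j\otimes B_k),\qquad\text{where } (B_j\otimes B_k)_Q=(B_j)_{i_1i_2}(B_k)_{i_3i_4}.$$

A hat on a function of $\theta$ means evaluation at an estimator $\hat\theta$. Let $\hat\beta=\hat Hy$ and $\hat u=y-X\hat\beta$. The POQUIM and the sandwich estimator are
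$$\hat{\mathcal I}_{jk}=\hat{\mathcal G}_{jk}+\sum_Q\hat c_{jk}(Q)\big(\hat u_{i_1}\hat u_{i_2}\hat u_{i_3}\hat u_{i_4}-3\hat V_{i_1i_3}\hat V_{i_2i_4}\big),\qquad \hat\Sigma=\hat{\mathcal G}^{-1}\hat{\mathcal I}\,\hat{\mathcal G}^{-1}.\tag{1}$$
As in [3], an estimator $\hat S$ of a positive definite matrix $S$ is *consistent* if $S^{-1/2}\hat SS^{-1/2}\to I$ in probability.

### Hypotheses and statement

Write $Q\sim Q'$ if some column of some $Z_t$, $0\le t\le s$, is nonzero both in a row listed in $Q$ and in a row listed in $Q'$.

**(i)** $\sigma_t^2>0$ and $0<\operatorname{var}(\alpha_{t1}^2)<\infty$ for all $t$.

**(ii)** The rows of the $Z_t$ have uniformly bounded $1$-norms, and
$$\ell_N:=\max_i x_i'(X'V^{-1}X)^{-1}x_i\to0.$$

**(iii)** There are matrices $G=\operatorname{diag}(g_0,\dots,g_s)$, with $g_j>0$ depending on $N$, such that the eigenvalues of $G^{-1}\mathcal GG^{-1}$ stay bounded away from $0$ and $\infty$.

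**(iv)** For each $j,k$, the array $a=c_{jk}/(g_jg_k)$ satisfies
$$\|a\|_1=O(1),\qquad q_N:=\sum_{Q\sim Q'}|a_Qa_{Q'}|\to0.$$

**(v)** For each $j,k$, both
$$\omega_N(\delta):=\sum_Q\sup_{|\vartheta-\theta|\le\delta}|a_Q(\vartheta)-a_Q(\theta)|\quad\text{and}\quad\sup_{|\vartheta-\theta|\le\delta}\frac{|\mathcal G_{jk}(\vartheta)-\mathcal G_{jk}(\theta)|}{g_jg_k}$$
tend to $0$ as $\delta\to0$, uniformly in $N$.

> **Theorem.** Assume (i)–(v), and let $\hat\theta\to\theta$ in probability. Then $\hat{\mathcal I}$ and $\hat\Sigma$ are consistent.

**This contains Theorem 2 of [3].** Conditions (i), (iv) and (v) are exactly Jiang's. Indeed, in his notation,
$$\|a\|_1=\frac{\sum_lh_l|c_{j,k,l}|}{g_jg_k},\qquad q_N=\frac{\sum_{l,l'}h_{l,l'}|c_{j,k,l}c_{j,k,l'}|}{(g_jg_k)^2},\qquad\omega_N(\delta)=\frac{\sum_lh_ld_{j,k,l}(\delta)}{g_jg_k}.$$
He also assumes (iii) and the bound on the rows of $Z_t$. His remaining assumptions, that $|x_i|$ is bounded and $\lambda_{\min}(X'V^{-1}X)\to\infty$, imply $\ell_N\to0$.

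His $\hat\theta$ is by definition the estimator of [2], namely the maximizer of $l_R$, taken over the sieve of [2] in the unbalanced case. By [2], this estimator is consistent, with no bound on $p$, under (i) and the "asymptotically identifiable and infinitely informative" condition AI⁴ of [1]. In our notation, AI⁴ is (iii) with $\min_jg_j\to\infty$.

The divergence of the $g_j$ is left implicit in [3], whose Remark 1 identifies the condition on $\mathcal G$ with AI⁴. Section 4 shows that the statement in [3] is false unless it is read this way.

## 3. Proof

Write $u=A\xi$, where $A=[\sigma_0Z_0,\dots,\sigma_sZ_s]$. The coordinates $\xi_b$ are independent, with mean $0$ and variance $1$. Each has one of $s+1$ fixed laws with finite fourth moment. Also $V=AA'$, and by (ii) the rows of $A$ have $1$-norm at most a constant $R$.

Constants $C$ do not depend on $N$, on the indices, or on the quantities $M$ and $\delta$ below. Fix $j,k$ until Step 5.

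### Step 1. POQUIM is a projected cumulant

Put
$$U_Q=u_{i_1}u_{i_2}u_{i_3}u_{i_4},\qquad Y_Q=U_Q-V_{i_1i_2}V_{i_3i_4}-V_{i_1i_3}V_{i_2i_4}-V_{i_1i_4}V_{i_2i_3}.$$
Define $\hat Y$ in the same way from $\hat u$ and $\hat V$. By independence,
$$E\,\xi_b\xi_c\xi_d\xi_e=\mathbf 1_{b=c,\,d=e}+\mathbf 1_{b=d,\,c=e}+\mathbf 1_{b=e,\,c=d}+(E\xi_b^4-3)\mathbf 1_{b=c=d=e}.\tag{2}$$
Multiply by $A_{i_1b}A_{i_2c}A_{i_3d}A_{i_4e}$ and sum. This gives
$$EY_Q=\sum_t(E\alpha_{t1}^4-3\sigma_t^4)\,v_t(Q).$$
Hence $\Pi(EY)=EY$. Expanding the covariance that defines $\mathcal I_{jk}$, and using that $\Pi$ is an orthogonal projection, we obtain
$$\mathcal I_{jk}=\mathcal G_{jk}+\langle B_j\otimes B_k,\,EY\rangle=\mathcal G_{jk}+\langle c_{jk},EY\rangle .$$
The classes are invariant under permutations of the four indices. So (1) reads $\hat{\mathcal I}_{jk}=\hat{\mathcal G}_{jk}+\langle\hat c_{jk},\hat Y\rangle$, and $\hat{\mathcal I}$ is symmetric. Therefore
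$$\frac{\hat{\mathcal I}_{jk}-\mathcal I_{jk}}{g_jg_k}=\frac{\hat{\mathcal G}_{jk}-\mathcal G_{jk}}{g_jg_k}+\Delta,\qquad\Delta=\langle\hat a,\hat Y\rangle-\langle a,EY\rangle.\tag{3}$$
The first term on the right is $o_P(1)$ by (v). Steps 2–4 show that $\Delta=o_P(1)$.

### Step 2. A law of large numbers

Let $\bar U_Q$ be $U_Q$ clipped to $[-M,M]$. The function $\phi(x)=(x^4-M)_+$ is convex and even, and $|U_Q-\bar U_Q|\le\sum_{r=1}^4\phi(u_{i_r})$. Each $u_i$ is a fixed convex combination of $0$ and the variables $\pm R\xi_b$. Jensen's inequality therefore gives
$$E|U_Q-\bar U_Q|\le\tau(M):=4\max_bE\phi(R\xi_b).$$
Only $s+1$ fixed laws occur, so $\tau(M)$ does not depend on $N$ and tends to $0$ as $M\to\infty$.

Unless $Q\sim Q'$, the variables $\bar U_Q$ and $\bar U_{Q'}$ are independent. Hence $\operatorname{var}\langle a,\bar U\rangle\le M^2q_N$. Since $Y-EY=U-EU$,
$$E|\langle a,Y-EY\rangle|\le M\sqrt{q_N}+2\|a\|_1\tau(M).$$
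Let $N\to\infty$ and then $M\to\infty$. By (iv),
$$E|\langle a,Y-EY\rangle|\to0.\tag{4}$$

### Step 3. Residuals

Let $D=\{|\hat\theta-\theta|\le\delta\}$. Take $\delta\le1$ small enough that, on $D$, each $e_t=1-\hat\sigma_t^2/\sigma_t^2$ satisfies $|e_t|\le1/(2s+2)$. We show that
$$\|\mathbf 1_D(\hat u_i-u_i)\|_{L^4}\le C\sqrt{\ell_N}.\tag{5}$$

The identities $\hat HX=I$, $VP=I-XH$ and $X'P=0$ give $\hat H(V-\hat V)P=\hat H-H$. Equivalently,
$$\hat HV^{1/2}\Big(I-\sum_te_tL_t\Big)=HV^{1/2},\qquad L_t=\big(\sigma_t^2V^{-1/2}Z_tZ_t'V^{-1/2}\big)\big(V^{1/2}PV^{1/2}\big).$$
The first factor of $L_t$ lies between $0$ and $I$, and the second is an orthogonal projection. So $\|L_t\|\le1$. On $D$ the Neumann series converges and gives
$$u_i-\hat u_i=x_i'\hat Hu=\sum_{n\ge0}\ \sum_{t_1,\dots,t_n}e_{t_1}\cdots e_{t_n}\,\big[x_i'HV^{1/2}L_{t_1}\cdots L_{t_n}V^{-1/2}u\big].$$
Each bracket is a linear form in $\xi$ with nonrandom coefficients, and its variance is at most $x_i'HVH'x_i\le\ell_N$. By (2), $E(w'\xi)^4\le C|w|^4$ for every fixed vector $w$. So each bracket has $L^4$ norm at most $C\sqrt{\ell_N}$. Minkowski's inequality now bounds the left side of (5) by
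$$C\sqrt{\ell_N}\sum_{n\ge0}\frac{(s+1)^n}{(2s+2)^n}=2C\sqrt{\ell_N}.$$

### Step 4. Substituting the estimates

Take $N$ so large that $\ell_N\le1$. We have $\|u_i\|_{L^4}\le C$. By (ii), on $D$ the entries of $V$ and $\hat V$ are bounded and differ by at most $C\delta$. Change one factor at a time in $Y_Q$, and use (5) and Hölder's inequality. This gives
$$E\,\mathbf 1_D|\hat Y_Q-Y_Q|\le C(\delta+\sqrt{\ell_N}),\qquad E\,\mathbf 1_D|\hat Y_Q|\le C.$$
Now write
$$\Delta=\langle\hat a-a,\hat Y\rangle+\langle a,\hat Y-Y\rangle+\langle a,Y-EY\rangle.$$
On $D$, the quantities $|\hat a_Q-a_Q|$ have nonrandom bounds whose sum is $\omega_N(\delta)$. Using $\|a\|_1=O(1)$ and (4), we get
$$E\,\mathbf 1_D|\Delta|\le C\omega_N(\delta)+C(\delta+\sqrt{\ell_N})+o(1).$$
For fixed $\delta$, $\Pr(D)\to1$. So Markov's inequality gives, for every $\varepsilon>0$,
$$\limsup_N\Pr(|\Delta|>\varepsilon)\le\frac C\varepsilon\Big(\delta+\sup_N\omega_N(\delta)\Big).$$
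By (v), letting $\delta\to0$ shows that $\Delta=o_P(1)$. Together with (3), this proves
$$G^{-1}(\hat{\mathcal G}-\mathcal G)G^{-1}=o_P(1),\qquad G^{-1}(\hat{\mathcal I}-\mathcal I)G^{-1}=o_P(1).\tag{6}$$

### Step 5. From entries to matrices

The variables $\xi_b^2$ and $\xi_b\xi_c$ with $b<c$ are pairwise uncorrelated. Hence, for symmetric $S$,
$$\operatorname{var}(\xi'S\xi)=2\sum_{b\ne c}S_{bc}^2+\sum_b\operatorname{var}(\xi_b^2)S_{bb}^2.\tag{7}$$
For $S=A'(\sum_jw_jB_j)A$, the left side is $w'\mathcal Iw$, while $2\sum_{b,c}S_{bc}^2=w'\mathcal Gw$. So (i) gives $C^{-1}\mathcal G\le\mathcal I\le C\mathcal G$.

For positive definite $S$ and symmetric $\hat S$,
$$\|S^{-1/2}\hat SS^{-1/2}-I\|=\sup_{w\neq0}\frac{|w'(\hat S-S)w|}{w'Sw},$$
which is unchanged by a linear change of the variable $w$. We may therefore replace $\mathcal G$, $\mathcal I$, $\Sigma$ by $G^{-1}\mathcal GG^{-1}$, $G^{-1}\mathcal IG^{-1}$, $G\Sigma G$, and likewise their estimators. The sandwich formulas are preserved.

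After this rescaling, $(\mathcal G,\mathcal I)$ stays in a compact set of pairs of positive definite matrices, by (iii) and the comparison above. By (6), $\hat{\mathcal G}-\mathcal G$ and $\hat{\mathcal I}-\mathcal I$ are $o_P(1)$. The map $(\mathcal G,\mathcal I)\mapsto\mathcal G^{-1}\mathcal I\mathcal G^{-1}$ is uniformly continuous near that compact set, so $\hat\Sigma-\Sigma=o_P(1)$. The eigenvalues of $\mathcal I$ and $\Sigma$ are bounded away from zero, so both estimators are consistent. ∎

## 4. Two remarks on the original statement

These examples are not part of the proof. They justify the two corrections made in Sections 1 and 2.

Take Gaussian data in $m=n^3$ groups of size $n$, so that $N=n^4$. Let $J$ be the orthogonal projection onto vectors that are constant on groups, and $F$ the projection onto constant vectors. Let $X=X_0\otimes\mathbf 1_n$, where the columns of $X_0$ form an orthonormal basis of $\mathbf 1_m^\perp$. Then $|x_i|\le1$.

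**(a) The implicit condition $g_j\to\infty$ cannot be dropped for REML.** Let $s=1$ and $Z_1=n^{-1/2}I_m\otimes\mathbf 1_n$, and write $h=1+\gamma_1$. Then $X'V^{-1}X=nI/(\lambda h)$, and
$$B_0=\frac{I-J+F/h}{2\lambda^2},\qquad B_1=\frac{F}{2\lambda h^2},\qquad\mathcal G=\frac12\begin{pmatrix}(N-m+1)/\lambda^2&1/(\lambda h)\\1/(\lambda h)&1/h^2\end{pmatrix}.$$
There are two classes: the constant quadruples, and the other quadruples lying within a single group. The sum of $B_j\otimes B_k$ is $O(N^{1-j-k})$ over the first class and $O(1/n)$ over their union. The same bounds hold for the parameter derivatives of these sums near $\theta$.

With $g_0=\sqrt N$ and $g_1=1$, we get $\|a\|_1=O(1)$, $q_N=\|a\|_1^2/m$ and $\omega_N(\delta)=O(\delta)$. So all the printed hypotheses of [3, Theorem 2] hold.

The restricted likelihood depends only on the independent statistics $y'(I-J)y\sim\lambda\chi^2_{N-m}$ and $y'Fy\sim\lambda h\chi_1^2$. The event $2\le y'Fy/(\lambda h)\le3$ has fixed positive probability. On it, $\hat\lambda=\lambda+o_P(1)$ and $\hat h/h\ge2-o_P(1)$. This holds with no sieve, and with any sieve that eventually contains each compact set of positive parameters.

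For $j=k=1$, the sum in (1) has $mn^4$ terms with common weight $O_P(N^{-2})$. The coordinates of $\hat u=(I-J+F)u$ have bounded fourth moments, so the sum is $O_P(1/n)$. Since $\mathcal I=\mathcal G$ here, on that event $\hat{\mathcal I}_{11}/\mathcal I_{11}\le1/4+o_P(1)$. Consistency fails.

**(b) The estimator $\hat\beta$ need not be consistent.** Remove $Z_1$, so that $s=0$. Now $B_0=(I-J+F)/(2\lambda^2)$, and the constant quadruples form the only class. All hypotheses of [3] hold with $g_0=\sqrt N\to\infty$. Yet
$$|\hat\beta-\beta|^2\sim\lambda\chi^2_{m-1}/n,$$
which tends to infinity in probability. The event $\{|\hat\beta-\beta|\le\delta\}$, on which the original proof works, thus has probability tending to zero. Step 3 does not need this event.

## Appendix (optional): consistency of sieved REML

The following makes the whole argument independent of [2] for an explicit family of sieves. Note that AI⁴ implies $\mu_N:=\lambda_{\min}(\mathcal G)\to\infty$.

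**Proposition.** Assume (i), and let $k_N\to\infty$ with $k_N=o(\mu_N^{1/8})$. Then any maximizer $\hat\theta$ of $l_R$ over the parameters whose $s+1$ variances lie in $[1/k_N,k_N]$ is consistent.

*Proof.* The sieve eventually contains $\theta$. For $\vartheta$ in the sieve, the ratios $r_t$ of its variances to the true ones lie in $[1/\rho,\rho]$, where $\rho=Ck_N\ge1$.

Choose an $N\times(N-p)$ matrix $T$ with $T'X=0$ and $T'VT=I$, so that $P=TT'$. Put
$$z=T'u,\qquad W_t=\sigma_t^2T'Z_tZ_t'T,\qquad W=\sum_tr_tW_t,\qquad\Phi(S)=z'Sz-\operatorname{tr}S.$$
Then $\sum_tW_t=I$. Applying (7) to symmetric parts gives $E\Phi(S)^2\le C\|S\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. Moreover,
$$2\{l_R(\theta)-l_R(\vartheta)\}=\operatorname{tr}(\log W+W^{-1}-I)-\Phi\big(W^{-1}(W-I)\big).$$
Since $\log w+w^{-1}-1=\int_1^w(x-1)x^{-2}\,dx$, the trace is at least $\|W-I\|_F^2/(2\rho^2)$. Expand $W-I$ in a Frobenius-orthonormal basis $S_0,\dots,S_s$ of the span of the $W_t$. From $l_R(\hat\theta)\ge l_R(\theta)$ we get
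$$\|\hat W-I\|_F\le2\rho^2\sum_{j=0}^s\sup_r|\Phi(W^{-1}S_j)|.\tag{8}$$

For smooth $f$ on $[1/\rho,\rho]^{s+1}$, the fundamental theorem of calculus in each coordinate gives the standard bound
$$\sup|f|\le\sum_{\mathcal T\subseteq\{0,\dots,s\}}\int|\partial_{\mathcal T}f|\,dr_{\mathcal T},$$
where coordinates outside $\mathcal T$ are set to $1$. The mixed derivative $\partial_{\mathcal T}W^{-1}$ is a sum of $|\mathcal T|!$ products of the form $\pm W^{-1}W_{t_1}W^{-1}\cdots W_{t_n}W^{-1}$. Each has operator norm at most $\rho\prod_{t\in\mathcal T}r_t^{-1}$, because $W\ge I/\rho$ and $W\ge r_tW_t$. Hence
$$E\sup_r|\Phi(W^{-1}S_j)|\le C\rho(1+\log\rho)^{s+1}\le C\rho^2.$$
By (8), $\|\hat W-I\|_F=O_P(\rho^4)$.

Finally, $\hat V-V=\sum_jd_j\,\partial V/\partial\theta_j$, where $d_0=\hat\lambda-\lambda$ and $d_j=(\hat\lambda/\lambda)(\hat\gamma_j-\gamma_j)$ for $j\ge1$. Therefore
$$\|\hat W-I\|_F^2=2d'\mathcal Gd\ge2\mu_N|d|^2.$$
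So $|d|=O_P(\rho^4/\sqrt{\mu_N})=o_P(1)$, and $\hat\theta\to\theta$ in probability. ∎

## References

1. J. Jiang, REML estimation: asymptotic behavior and related topics, *Ann. Statist.* **24** (1996), 255–286.
2. J. Jiang, Wald consistency and the method of sieves in REML estimation, *Ann. Statist.* **25** (1997), 1781–1803.
3. J. Jiang, Partially observed information and inference about non-Gaussian mixed linear models, *Ann. Statist.* **33** (2005), 2695–2731; arXiv:math/0603073.
4. P. McCullagh, *Tensor Methods in Statistics*, Chapman and Hall, 1987.
5. B. E. Hansen and S. Lee, Asymptotic theory for clustered samples, *J. Econometrics* **210** (2019), 268–290; arXiv:1902.01497.
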